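\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{I}}
\newcommand{\Def}{\mathbf{D}}

\begin{document}

\title{Square functions and H\"older inequalities for graph norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finite reflection groups give rise to norms on complex-valued functions, among them the even Schatten norms and the Gowers norms. We determine the order of magnitude, in each of these norms, of a sum of independent centred random functions and of a martingale. The answer has one square function for each simple reflection and, for independent sums, one further term for each larger standard parabolic subgroup. For dihedral groups this recovers the noncommutative Khintchine, Rosenthal and Burkholder--Gundy inequalities with even exponent.

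We also show that every norming graph defines a UMD space in which triangular truncation is bounded, and we obtain a Littlewood--Paley theorem for the Gowers norms. Finally, we prove that every graph of large girth satisfies an approximate H\"older inequality with operator norms.
\end{abstract}

\section{Introduction}

Two familiar families of norms are defined by counting copies of a graph or a hypergraph. The Schatten norm of exponent $2k$ counts $2k$-cycles, and the Gowers norms~\cite{G01,G07} count octahedra. In general, for a bipartite graph $H$ and a \emph{decoration} $\{f_e\}$ of its edges by bounded functions of two variables, let
\[
 t_H(\{f_e\}):=\int\prod_{e=uv\in E(H)}f_e(x_u,x_v)\,dx,
\]
and write $t_H(f)$ if all the $f_e$ equal $f$. The graph is \emph{norming} if $\|f\|_H:=|t_H(f)|^{1/e(H)}$ is a norm on real-valued functions, and \emph{weakly norming} if $t_H(|f|)^{1/e(H)}$ is a norm. Following a question of Lov\'asz, Hatami~\cite{H10} showed that these properties are equivalent to H\"older-type inequalities for decorations. Conlon and Lee~\cite{CL} constructed examples from all finite reflection groups. Lee and Sidorenko~\cite{LS} proved that the norm of any norming graph extends to complex-valued functions, by conjugating the factors on a suitable half of the edges.

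We are concerned with how these norms behave. Hatami~\cite{H09} set out to establish them as a generalisation of the $L^p$ norms, and studied their moduli of convexity and smoothness, type and cotype. Such results compare the norm of a sum with the norms of the summands, and the resulting upper and lower bounds are in general far apart. For $L^p$ and the Schatten classes much more is known: square functions give the order of a random sum exactly. Our main result is that the same is true for every norm that comes from a reflection group.

Let $W$ be a nontrivial finite reflection group with set of simple reflections $S$, and put $p:=|W|$. For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$. Fix subsets $S_1,\dots,S_r\subseteq S$ and finite measure spaces $\Omega_1,\dots,\Omega_r$, and let $\F$ be the space of bounded measurable complex-valued functions on $\Omega_1\times\dots\times\Omega_r$. For each $j$, take one variable in $\Omega_j$ for every left coset of $W_{S_j}$. For $w\in W$, let $x_w$ be the $r$-tuple of variables that belong to the cosets $wW_{S_1},\dots,wW_{S_r}$. Let $\C^w$ be complex conjugation if $w$ has odd length and the identity otherwise. Set
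\[
 t(\{f_w\}):=\int\prod_{w\in W}\C^wf_w(x_w)\,dx,\qquad \|f\|:=t(f)^{1/p}.
\]
This is a seminorm (Lemma~\ref{lem:holder}), which we call a \emph{reflection norm}. The case $r=2$ with $S_1\cap S_2=\emptyset$ gives the norming graphs of~\cite{CL}; in particular, dihedral groups give the even Schatten norms. The case $r=1$, $S_1=S$ gives $L^p$. The case $W=\ZZ_2^r$, $S_j=S\setminus\{s_j\}$ gives the octahedral norms.

To avoid questions of measurability, random elements of $\F$ will take finitely many values, Gaussian and Poisson sums excepted. For a family $\xi=(\xi_1,\dots,\xi_m)$ of them and $J\subseteq S$, define
\begin{equation}\label{eq:Jnorm}
 \|\xi\|_J:=\Bigg(\int\prod_{B\in W/W_J}\bigg(\sum_{i=1}^m\E\prod_{w\in B}\C^w\xi_i(x_w)\bigg)dx\Bigg)^{1/p}.
\end{equation}
We shall see that the integral is nonnegative. We abbreviate $\|\xi\|_{\{s\}}$ to $\|\xi\|_s$ and call it the \emph{square function} of the simple reflection $s$.

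\begin{theorem}\label{thm:rosenthal}
For every reflection norm and all independent $\xi_1,\dots,\xi_m$ with mean zero,
\[
 \frac12\max_{\emptyset\ne J\subseteq S}\|\xi\|_J\ \le\ \Big(\E\Big\|\sum_i\xi_i\Big\|^p\Big)^{1/p}\ \le\ 3\max_{\emptyset\ne J\subseteq S}p^{1-1/|W_J|}\,\|\xi\|_J .
\]
\end{theorem}

A dihedral group has three nonempty sets $J$. For random matrices, the corresponding terms are
\[
 \Big\|\Big(\sum_i\E\,\xi_i\xi_i^*\Big)^{1/2}\Big\|_p,\qquad
 \Big\|\Big(\sum_i\E\,\xi_i^*\xi_i\Big)^{1/2}\Big\|_p,\qquad
 \Big(\sum_i\E\|\xi_i\|_p^p\Big)^{1/p}.
\]
Thus, for even $p$, we recover the noncommutative Rosenthal inequality of Junge and Xu~\cite{JX}, with the factors $\sqrt p$ and $p$ obtained by Junge and Zeng~\cite{JZ}. Its row and column terms correspond to the two simple reflections. For Gaussian sums only the square functions remain, and we get the best constant in the upper bound. The dihedral case is due to Lust-Piquard~\cite{LP} and, with this constant, to Buchholz~\cite{Bu}.

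\begin{theorem}\label{thm:khintchine}
Let $f=(f_1,\dots,f_m)\in\F^m$ and let $g_1,\dots,g_m$ be independent standard real Gaussians. For every reflection norm,
\[
 \max_{s\in S}\|f\|_s^p\ \le\ \E\Big\|\sum_ig_if_i\Big\|^p\ \le\ (p-1)!!\,\max_{s\in S}\|f\|_s^p .
\]
\end{theorem}

The same square functions govern martingales. For Schatten norms this is a theorem of Pisier and Xu~\cite{PX}.

\begin{theorem}\label{thm:BG}
Let $d_1,\dots,d_m$ be a martingale difference sequence in $\F$, and let $d(\omega)\in\F^m$ be its value at the sample point $\omega$. Put $Q:=\max_{s\in S}(\E_\omega\|d(\omega)\|_s^p)^{1/p}$. Then
\[
 \frac{c}{p^2}\,Q\ \le\ \Big(\E\Big\|\sum_id_i\Big\|^p\Big)^{1/p}\ \le\ 2p\,Q,
\]
where $c>0$ is an absolute constant.
\end{theorem}

The lower bound comes from the next theorem, which applies to all norming graphs and needs no information about their structure. Recall that a space is \emph{UMD} if changing the signs of martingale differences changes the $L^p$ norm of their sum by at most a constant factor.

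\begin{theorem}\label{thm:riesz}
Let $\|\cdot\|$ be a reflection norm, or the complex norm of a norming graph $H$ with $p$ edges.
\begin{enumerate}
\item[(i)] For every trigonometric polynomial $u(\theta)=\sum_nu_ne^{in\theta}$ with coefficients in the normed space,
\[
 \int_\TT\Big\|\sum_{n>0}u_ne^{in\theta}\Big\|^pd\theta\le(3p)^p\int_\TT\|u(\theta)\|^pd\theta .
\]
The space is UMD, with constant $O(p^2)$ in $L^p$.
\item[(ii)] For a norming graph $H$ and bounded $f$ on $[0,1]^2$, we have $\|\mathbf 1_{x>y}f\|_H\le3e(H)\|f\|_H$.
\end{enumerate}
\end{theorem}

For even cycles, (ii) is Macaev's theorem on triangular truncation; see~\cite{GK}. No such bound holds for the cut norm~\cite{Mi}. Our proof of (ii) passes through the complex norm of~\cite{LS}, even when $f$ is real. For the Gowers uniformity norms on the circle we obtain the following, where $\Delta_hf(x)=f(x)\overline{f(x+h)}$.

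\begin{corollary}\label{cor:gowers}
Let $k\ge2$ and let $f$ be a trigonometric polynomial. Let $f_0$ be its constant term and, for $j\ge1$, let $f_j$ be its part with frequencies $2^{j-1}\le|n|<2^j$. Then, up to factors depending only on $k$,
\[
 \|f\|_{U^k}^{2^k}\ \asymp\ \int_\TT\Big\|\sum_j\Delta_hf_j\Big\|_{U^{k-1}}^{2^{k-1}}dh .
\]
\end{corollary}

We also show that a reflection norm can contain the spaces $\ell_q^n$ uniformly only when $q$ is the order of a parabolic subgroup (Corollary~\ref{cor:lq}), and we prove a case of Hanner's inequality that was left open in~\cite{H09} (Theorem~\ref{thm:hanner}).

\medskip

All of the above uses H\"older's inequality, which few graphs satisfy: weakly norming graphs must be edge-transitive~\cite{Si}. Our last result is a substitute that requires no symmetry. Give $[N]$ the uniform probability measure. For $f:[N]^2\to[0,\infty)$ and $q_1,q_2>1$, let
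\[
 \|f\|_{(q_1,q_2)}:=\max\big\{\E_{x,y}f(x,y)a(x)b(y):\ \|a\|_{q_1/(q_1-1)}=\|b\|_{q_2/(q_2-1)}=1\big\}.
\]
This is the norm of $f$ as an operator from $L^{q_2/(q_2-1)}$ to $L^{q_1}$.

\begin{theorem}\label{thm:girth}
Let $R\ge1$ be an integer and let $H$ be any graph with $n$ vertices and girth greater than $2R$. For every decoration by functions $f_e:[N]^2\to[0,\infty)$,
\[
 t_H(\{f_e\})\le N^{n/(2R)}\prod_{e=uv\in E(H)}\|f_e\|_{(2\deg u,\,2\deg v)} .
\]
\end{theorem}

The reverse Sidorenko inequality of Sah, Sawhney, Stoner and Zhao~\cite{SSSZ}, which extends work of Kahn~\cite{Ka} and Galvin and Tetali~\cite{GT}, has norms of complete bipartite graphs on the right. These can exceed the operator norms by a power of $N$. For instance, let $f(x,y)=\prod_{i\le k}(1+\rho x_iy_i)$ on $\{\pm1\}^k$, where $\rho=1/(2d-1)$. Then $\|f\|_{(2d,2d)}=1$ by Bonami's inequality, while $t_{C_4}(f)=(1+\rho^4)^k$. Theorem~\ref{thm:girth} is probably not sharp: we can only show that its exponents are optimal within a factor of two. We also do not settle Conlon's conjecture, stated in~\cite{LS}, that all norming graphs come from reflection groups.

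\medskip

Section~\ref{sec:prelim} collects the facts we need about reflection norms. Section~\ref{sec:chess} proves our main tool, which says that among all partitions of $W$ the coset partitions are extremal. Theorems~\ref{thm:rosenthal} and~\ref{thm:khintchine} are proved in Section~\ref{sec:indep}, and Theorems~\ref{thm:BG} and~\ref{thm:riesz} in Section~\ref{sec:mart}. Sections~\ref{sec:hanner} and~\ref{sec:girth}, on Hanner's inequality and on large girth, can be read separately.

\section{Preliminaries on reflection norms}\label{sec:prelim}

The arguments in this section are those of Conlon and Lee~\cite{CL}. We include them because the sets $S_j$ here may have a common element. For background on reflection groups, see~\cite{Hu}.

Let $\ell$ be the length function. For $s\in S$, split $W$ into the halves
\[
 L_s:=\{w:\ell(sw)>\ell(w)\},\qquad R_s:=sL_s .
\]
Then $L_s$ contains $1$ and every simple reflection other than $s$, and each $w\ne1$ lies in $R_s$ for some $s$. Let $\varphi_s:W\to L_s$ fix the elements of $L_s$ and send $w\in R_s$ to $sw$. A subset of $W$ is \emph{crossing} if it meets both halves.

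\begin{lemma}\label{lem:coxeter}
\begin{enumerate}
\item[(i)] Every crossing coset $B=wW_J$ satisfies $sB=B$.
\item[(ii)] There is a sequence $s_1,\dots,s_n$ in $S$ such that $\varphi_{s_1}\circ\dots\circ\varphi_{s_n}$ maps all of $W$ to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
(i) There are $u\in B$ and $s'\in J$ such that $u$ and $us'$ lie in different halves. Let $\alpha_s$ denote the simple root of $s$. Then $u\in L_s$ if and only if $u^{-1}\alpha_s$ is positive, and $\pm\alpha_{s'}$ are the only roots whose sign is changed by $s'$. Hence $u^{-1}\alpha_s=\pm\alpha_{s'}$, so $su=us'\in B$.

(ii) No $\varphi_s$ increases length, and applying all of them in turn shortens every $w\ne1$. So it suffices to run through $S$ as many times as the maximum length in $W$.
\end{proof}

\begin{lemma}\label{lem:holder}
We have $t(f)\ge0$ and $|t(\{f_w\})|\le\prod_w\|f_w\|$. In particular, $\|\cdot\|$ is a seminorm.
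\end{lemma}

\begin{proof}[\bf Proof]
Fix $s$ and let $z$ be the tuple of variables that belong to crossing cosets. Every other variable occurs only in factors with $w\in L_s$ or only in factors with $w\in R_s$. Integrating these out gives $t(\{f_w\})=\int A(z)A'(z)\,dz$, where $A$ comes from $L_s$ and $A'$ from $R_s$. The map $w\mapsto sw$ swaps the halves, fixes the crossing cosets and changes the parity of the length. Therefore
\begin{equation}\label{eq:RP}
 \int|A|^2=t(\{f_{\varphi_s(w)}\}),\qquad \int|A'|^2=t(\{f_{s\varphi_s(w)}\}).
\end{equation}
In particular, $t(f)\ge0$.

Among the decorations with values in a given finite subset of $\F$, choose one that maximises $|t|$. By the Cauchy--Schwarz inequality, both decorations in~\eqref{eq:RP} are then maximisers too. By Lemma~\ref{lem:coxeter}(ii), some constant decoration is a maximiser. Thus $|t(\{f_w\})|\le\max_w\|f_w\|^p$ always holds. Apply this to $f_w/(\|f_w\|+\varepsilon)$ and let $\varepsilon\to0$. The triangle inequality follows by expanding $t(f+g)$.
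\end{proof}

It is useful that the class of reflection norms is closed under adding a coordinate. Let $I$ be a finite set with weights $\nu_i>0$, and let $f_i\in\F$ for $i\in I$. Take $\Omega_{r+1}=(I,\nu)$ and $S_{r+1}=J$, and regard the family as the single function $(x,i)\mapsto f_i(x)$. A family $\xi$ of random functions is encoded in this way by letting $I$ consist of the pairs (index $i$, value of $\xi_i$), weighted by the probability of that value. The enlarged reflection norm of this function is exactly~\eqref{eq:Jnorm}. In particular, the integral in~\eqref{eq:Jnorm} is nonnegative.

\section{A chessboard estimate for partitions}\label{sec:chess}

Fix a weighted family $(f_i,\nu_i)_{i\in I}$ as above. For a partition $\pi$ of $W$, let $\pi(w)$ be the block that contains $w$, and define
\[
 T_\pi:=\sum_{\iota:\pi\to I}\ \prod_{B\in\pi}\nu_{\iota(B)}\cdot t\big(\{f_{\iota(\pi(w))}\}\big).
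\]
Different blocks may receive the same index. If $\pi_J$ is the partition into left cosets of $W_J$, then $T_{\pi_J}=\|f\|_J^p$.

For $s\in S$, the \emph{left fold} $\pi^+$ of $\pi$ is the following partition of $W$. Each block $B\subseteq L_s$ gives the two blocks $B$ and $sB$. Each crossing block $B$ gives the single block $(B\cap L_s)\cup s(B\cap L_s)$. Blocks inside $R_s$ are discarded. The \emph{right fold} $\pi^-$ is defined in the same way with the halves exchanged.

\begin{lemma}\label{lem:CS}
We have $T_{\pi^\pm}\ge0$ and $|T_\pi|^2\le T_{\pi^+}T_{\pi^-}$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $z$ consist of the variables of the crossing cosets and the indices of the crossing blocks. Integrating out the remaining variables and indices gives $T_\pi=\int A(z)A'(z)\,dz$, where $A$ comes from $L_s$ and $A'$ from $R_s$. In $|A(z)|^2$, relabel the factor $w$ of the conjugate copy as $sw$. The two copies share the crossing variables and the indices of the crossing blocks, and nothing else. So, as in~\eqref{eq:RP}, $\int|A|^2=T_{\pi^+}$. Likewise $\int|A'|^2=T_{\pi^-}$.
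\end{proof}

A function $\lambda\ge0$ on partitions is \emph{admissible} if $\lambda(\pi)^2\le\lambda(\pi^+)\lambda(\pi^-)$ for all $\pi$ and $s$. Let $|\pi|$ be the number of blocks of $\pi$ and $\operatorname{sing}(\pi)$ the number of singleton blocks. Directly from the definition,
\[
 |\pi^+|+|\pi^-|=2|\pi|,\qquad \operatorname{sing}(\pi^+)+\operatorname{sing}(\pi^-)=2\operatorname{sing}(\pi).
\]
Hence $a^{|\pi|}b^{\operatorname{sing}(\pi)}$ is admissible for all $a>0$ and $b\ge0$, where $0^0=1$. Both folds of a partition into pairs are partitions into pairs, so the indicator function of such partitions is admissible as well.

\begin{theorem}\label{thm:chess}
For every admissible $\lambda$ and every partition $\pi$ of $W$,
\[
 \lambda(\pi)|T_\pi|\le\max_{J\subseteq S}\lambda(\pi_J)\|f\|_J^p .
\]
\end{theorem}

Folding a maximiser is the usual way to prove chessboard estimates~\cite{FILS}. Buchholz~\cite{Bu} applied it to pairings on a cycle, and Janzer and Sudakov~\cite{JS} used related reflections to count homomorphisms that identify vertices.

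\begin{proof}[\bf Proof]
Call $\pi$ \emph{extremal} if it maximises $\lambda(\pi)|T_\pi|$. We must find an extremal $\pi_J$. By Lemma~\ref{lem:CS} and admissibility, every fold of an extremal partition is extremal. Choose $J\subseteq S$ maximal under inclusion such that some extremal partition has $\{1\}\cup J$ inside one block.

Twice we shall use the following consequence of Lemma~\ref{lem:coxeter}(ii). Suppose that to each partition $\pi$ we assign a set $K(\pi)\subseteq W$ in such a way that, for every $s$,
\begin{equation}\label{eq:spread}
 w\in K(\pi)\cap L_s\quad\Longrightarrow\quad w,sw\in K(\pi^+).
\end{equation}
This says that $K(\pi^+)\supseteq\varphi_s^{-1}(K(\pi))$. So if $1\in K(\pi)$, the left folds by $s_1,\dots,s_n$, in this order, lead to a partition $\pi'$ with $K(\pi')=W$.

\smallskip
\emph{Step 1: some extremal partition has $W_J$ inside one block.} Let $K(\pi)$ be the set of $w$ such that $ws'\in\pi(w)$ for all $s'\in J$. To check~\eqref{eq:spread}, take $w\in K(\pi)\cap L_s$ and $s'\in J$. If $ws'\in L_s$, then $\pi^+$ puts $w$ with $ws'$ and $sw$ with $sws'$. If $ws'\in R_s$, then $ws'=sw$ by Lemma~\ref{lem:coxeter}(i), and the block $\pi(w)$ is crossing. So $\pi^+$ puts $w$ with $sw$, which is what we need for both $w$ and $sw$. By the choice of $J$, some extremal partition has $1\in K(\pi)$. Hence some extremal partition has $K(\pi)=W$, and then $W_J\subseteq\pi(1)$.

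\smallskip
\emph{Step 2: if $\pi$ is extremal and $W_J\subseteq\pi(1)$, then $\pi(1)=W_J$.} Suppose not. Among all such $\pi$ and all $u\in\pi(1)\setminus W_J$, choose a pair with $\ell(u)$ minimal. Take $s$ with $u\in R_s$. Then the block $\pi(1)$ is crossing.

If $s\notin J$, then $\{1\}\cup J\subseteq L_s$, so $\pi^+(1)$ contains $J\cup\{s\}$. This contradicts the maximality of $J$. If $s\in J$, then $sW_J=W_J$, so one block of $\pi^-$ contains both $W_J$ and $su$. As $su\notin W_J$ and $\ell(su)<\ell(u)$, this contradicts the choice of $u$.

\smallskip
\emph{Step 3: $\pi_J$ is extremal.} Now let $K(\pi)$ be the set of $w$ with $\pi(w)=wW_J$. Let $w\in K(\pi)\cap L_s$. If $wW_J\subseteq L_s$, then $wW_J$ and $swW_J$ are blocks of $\pi^+$. Otherwise $wW_J=swW_J$ by Lemma~\ref{lem:coxeter}(i), and this set is a block of $\pi^+$. So~\eqref{eq:spread} holds. By Steps 1 and 2, some extremal partition has $1\in K(\pi)$. Hence some extremal partition has $K(\pi)=W$, that is, $\pi=\pi_J$.
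\end{proof}

\section{Sums of independent functions}\label{sec:indep}

The lower bounds use random signs that select a coset partition. Let $J\ne\emptyset$. For each $i\in[m]$ and each coset $B\in W/W_J$, independently choose $(\varepsilon_{i,w})_{w\in B}$ uniformly among the vectors in $\{\pm1\}^B$ with product $1$. We call these \emph{$J$-signs}. The product over any nonempty proper subset of $B$ has mean zero. So for every map $w\mapsto i_w$,
\begin{equation}\label{eq:signs}
 \E\prod_{w\in W}\varepsilon_{i_w,w}=
 \begin{cases}1&\text{if $i_w$ is constant on each coset of $W_J$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
For fixed $w$, the signs $\varepsilon_{1,w},\dots,\varepsilon_{m,w}$ are independent and uniform. Below, $\varepsilon_1,\dots,\varepsilon_m$ always denote independent uniform signs.

\begin{lemma}\label{lem:mono}
If $f\in\F^m$ and $s\in J$, then $\|f\|_J^p\le\|f\|_s^p\le\E\|\sum_i\varepsilon_if_i\|^p$.
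\end{lemma}

\begin{proof}[\bf Proof]
For the first inequality, take $J$-signs. Apply Lemma~\ref{lem:holder} to the enlarged reflection norm $\|\cdot\|_s$ and the decoration that puts $(x,i)\mapsto\varepsilon_{i,w}f_i(x)$ at $w$. Each of these functions has norm $\|f\|_s$, because the signs cancel within each pair. By~\eqref{eq:signs}, the decorated integral has expectation $\|f\|_J^p$.

For the second, take $\{s\}$-signs and let $h_w=\sum_i\varepsilon_{i,w}f_i$. By~\eqref{eq:signs}, Lemma~\ref{lem:holder} and H\"older's inequality,
\begin{equation}\label{eq:decouple}
 \|f\|_s^p=\E\,t(\{h_w\})\le\prod_w\big(\E\|h_w\|^p\big)^{1/p}=\E\Big\|\sum_i\varepsilon_if_i\Big\|^p. \qedhere
\end{equation}
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:khintchine}]
For the lower bound, repeat~\eqref{eq:decouple} with $h_w=\sum_ig_{i,B}f_i$, where $B=\{w,ws\}$ and the $g_{i,B}$ are independent standard Gaussians. For the upper bound, Wick's formula gives $\E\,t(\sum_ig_if_i)=\sum_\pi T_\pi$, summed over the $(p-1)!!$ partitions of $W$ into pairs. Apply Theorem~\ref{thm:chess} to the indicator function of these partitions. Since $\pi_J$ consists of pairs exactly when $|J|=1$, each term is at most $\max_s\|f\|_s^p$ in modulus.
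\end{proof}

Equality holds in the upper bound when $m=1$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:rosenthal}]
Fix $J\ne\emptyset$. Take $J$-signs and, for each coset $B$, an independent copy $\xi^B$ of the family $\xi$. For $w\in B$, let $h_w=\sum_i\varepsilon_{i,w}\xi_i^B$. As in~\eqref{eq:decouple},
\[
 \|\xi\|_J^p=\E\,t(\{h_w\})\le\E\Big\|\sum_i\varepsilon_i\xi_i\Big\|^p\le2^p\,\E\Big\|\sum_i\xi_i\Big\|^p,
\]
where the last step is the standard symmetrisation inequality. This is the lower bound.

For the upper bound we pass to a compound Poisson sum. Let $N_1,\dots,N_m$ be Poisson variables with mean $1$ and let $\xi_{i,k}$, $k\ge1$, be copies of $\xi_i$, all independent. Put $Z=\sum_i\sum_{k\le N_i}\xi_{i,k}$. The conditional expectation of $Z$ given $\xi_{1,1},\dots,\xi_{m,1}$ is $(1-1/e)\sum_i\xi_{i,1}$. So by Jensen's inequality,
\begin{equation}\label{eq:poisson}
 (1-1/e)^p\,\E\Big\|\sum_i\xi_i\Big\|^p\le\E\|Z\|^p .
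\end{equation}
For fixed $x$, the joint cumulant of the variables $\C^wZ(x_w)$, $w\in B$, equals $\sum_i\E\prod_{w\in B}\C^w\xi_i(x_w)$. The moment--cumulant formula therefore gives
\[
 \E\|Z\|^p=\sum_\pi T_\pi,
\]
where $T_\pi$ refers to the weighted family that encodes $\xi$. As $\E\xi_i=0$, partitions with a singleton contribute nothing. For the others, Theorem~\ref{thm:chess} with $\lambda(\pi)=p^{-|\pi|}0^{\operatorname{sing}(\pi)}$ gives
\[
 |T_\pi|\le p^{|\pi|}M^p,\qquad\text{where }M:=\max_{J\ne\emptyset}p^{-1/|W_J|}\|\xi\|_J .
\]
The sum of $p^{|\pi|}$ over the partitions of a $p$-set without singletons is $p!$ times the coefficient of $z^p$ in $\exp(p(e^z-1-z))$. This series has nonnegative coefficients, so setting $z=1$ bounds the sum by $p!\,e^{(e-2)p}$. Since $(p!)^{1/p}\le(p+1)/2\le3p/4$, we get from~\eqref{eq:poisson} that
\[
 \Big(\E\Big\|\sum_i\xi_i\Big\|^p\Big)^{1/p}\le\frac{3e^{e-2}}{4(1-1/e)}\,pM\le3pM. \qedhere
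\]
\end{proof}

For $L^p$ with $p\ge2$, a theorem of Kadec and Pe\l czy\'nski~\cite{KP} allows only $\ell_2$ and $\ell_p$ among the spaces $\ell_q$. For general polynomial norms, $q$ must be an even integer; see Deville~\cite{De}. Here the group restricts $q$ further.

\begin{corollary}\label{cor:lq}
Let $1\le q\le\infty$ and $K\ge1$. Suppose that for every $n$ there are $f_1,\dots,f_n\in\F$ with $K^{-1}\|a\|_q\le\|\sum_ia_if_i\|\le K\|a\|_q$ for all $a\in\mathbb R^n$. Then $q=|W_J|$ for some nonempty $J\subseteq S$.
\end{corollary}

\begin{proof}[\bf Proof]
Let $\xi_1,\dots,\xi_m$ be independent and uniform on $\{\pm f_1,\dots,\pm f_n\}$. Then $\|\xi\|_J=m^{1/|W_J|}b_J(n)$, where $b_J(n)$ does not depend on $m$. Theorem~\ref{thm:rosenthal} with $m=1$ gives $b_J(n)\le2K$. Pass to a sequence of $n$ along which each $b_J(n)$ has a limit $b_J$. For fixed $m$, the $m$ chosen indices are distinct with probability tending to $1$, and $\|\sum_i\xi_i\|\le Km$ always. So Theorem~\ref{thm:rosenthal} gives $\max_{J\ne\emptyset}b_Jm^{1/|W_J|}\asymp m^{1/q}$, uniformly in $m$. Now let $m\to\infty$.
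\end{proof}

If the sets $S_j$ are the singletons of $S$ and $\Omega_j=[0,1]$, then every such $q$ occurs. Indeed, split $[0,1]$ into equal intervals $A_1,\dots,A_n$, and let $f_i$ be a suitable multiple of the indicator that $x_j\in A_i$ for all $j$ with $S_j\subseteq J$.

\section{Martingales and conjugate functions}\label{sec:mart}

We use two theorems of Bourgain about a Banach space $X$ and $1<p<\infty$; see also~\cite[Chapter~5]{HNVW}. The \emph{conjugate function} of $u=\sum_nu_ne^{in\theta}$ is $\tilde u=-i\sum_n\operatorname{sgn}(n)u_ne^{in\theta}$.
\begin{enumerate}
\item[(B1)] If $u\mapsto\tilde u$ has norm at most $K$ on $L^p(\TT;X)$, then changing the signs of the differences of an $X$-valued martingale multiplies its $L^p$ norm by $O(K^2)$, with an absolute implied constant~\cite{B83}.
\item[(B2)] In that case, changing the signs of the dyadic blocks of an $X$-valued trigonometric polynomial multiplies its $L^p$ norm by at most a constant depending on $p$ and $K$~\cite{B86}.
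\end{enumerate}
We apply these to the completion of our space, modulo functions of norm zero.

\begin{proof}[\bf Proof of Theorem~\ref{thm:riesz}]
(i) We adapt M.~Riesz's argument for even exponents~\cite{Ri}. On real-valued functions, $\|f\|^p=t(f,\dots,f)$ for a $p$-linear form $t$ that satisfies H\"older's inequality, and $p$ is even. For reflection norms this is Lemma~\ref{lem:holder}. For norming graphs, see~\cite{H10} and~\cite[Section~4]{LS}. Let $t^0$ be the complex multilinear extension of this form, in which no factor is conjugated.

Suppose first that every $u(\theta)$ is real-valued and that $u_0=0$. Let $U$ and $V$ be the norms of $u$ and $\tilde u$ in $L^p(\TT;X)$. The function $u+i\tilde u$ has only positive frequencies, so $\int_\TT t^0(u+i\tilde u)\,d\theta=0$. Expand and take real parts. The term without $u$ is $\pm V^p$, and each of the others has an even number $k\ge2$ of factors $u$. Hence, if $V>0$,
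\[
 V^p\le\sum_{k\ge2\text{ even}}\binom pkU^kV^{p-k}\le V^p\big(\cosh(pU/V)-1\big).
\]
As $\cosh1<2$, this gives $V\le pU$.

In general, subtracting $u_0$ at most doubles the norm. Since $\|\bar f\|=\|f\|$, the real and imaginary parts of $f$ have norm at most $\|f\|$. So $u\mapsto\tilde u$ has norm at most $4p$. The projection onto positive frequencies is $\frac12(u-u_0+i\tilde u)$, which has norm at most $2p+1\le3p$. The UMD bound follows from (B1).

(ii) By~\cite[Theorem~1.1 and Section~4]{LS}, the complex norm of $H$ conjugates exactly half of the edges at each vertex. It is therefore unchanged when $f(x,y)$ is multiplied by $a(x)b(y)$ with $|a|=|b|=1$. Apply (i) to
\[
 u(\theta)(x,y)=f(x,y)\,e^{i(\lfloor nx\rfloor-\lfloor ny\rfloor)\theta}.
\]
Both integrands in (i) are constant in $\theta$, and we get $\|\mathbf 1_{\lfloor nx\rfloor>\lfloor ny\rfloor}f\|\le3p\|f\|$. Let $n\to\infty$ and use dominated convergence.
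\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:BG}]
Let $F=(\E\|\sum_id_i\|^p)^{1/p}$. By Lemma~\ref{lem:mono} and Theorem~\ref{thm:riesz}(i),
\[
 Q\le\Big(\E\Big\|\sum_i\varepsilon_id_i\Big\|^p\Big)^{1/p}=O(p^2)F.
\]

For the upper bound we combine Theorem~\ref{thm:chess} with the M\"obius inversion argument of Pisier~\cite{Pi}. Add the sample point $\omega$ as a coordinate, with $S_{r+1}=S$. This gives the reflection norm $(\E\|\cdot\|^p)^{1/p}$. Let $T_\pi$ refer to this norm and the family $d_1,\dots,d_m$ with unit weights. Then $T_{\pi_\emptyset}=F^p$, and $T_{\pi_J}\le Q^p$ for $J\ne\emptyset$ by Lemma~\ref{lem:mono}.

Suppose that $F>2pQ$. Theorem~\ref{thm:chess} with $\lambda(\pi)=(2p)^{-\operatorname{sing}(\pi)}$ gives
\begin{equation}\label{eq:sing}
 |T_\pi|\le(2p)^{\operatorname{sing}(\pi)-p}F^p .
\end{equation}
If $w\mapsto i_w$ is injective, then $\E\,t(\{d_{i_w}\})=0$, because the largest index occurs only once. For any map $w\mapsto i_w$, the signs of the permutations of $W$ that preserve it add up to $1$ if it is injective and to $0$ otherwise. Therefore
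\[
 \sum_{\tau\in\operatorname{Sym}(W)}\operatorname{sgn}(\tau)\,T_{\pi_\tau}=0,
\]
where $\pi_\tau$ is the partition into cycles of $\tau$. The identity contributes $F^p$. Every other permutation moves $k\ge2$ points, and at most $p^k$ permutations move exactly $k$ points. So~\eqref{eq:sing} gives $F^p\le\sum_{k\ge2}2^{-k}F^p=F^p/2$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:gowers}]
The $U^k$ norm of $f$ is the octahedral norm of $f(x_1+\dots+x_k+\theta)$, for every $\theta$. Regard this as a trigonometric polynomial in $\theta$. By Theorem~\ref{thm:riesz} and (B2), $\|\sum_j\varepsilon_jf_j\|_{U^k}\asymp\|f\|_{U^k}$ for all signs. By Lemma~\ref{lem:mono} and Theorem~\ref{thm:BG}, $\E\|\sum_j\varepsilon_jf_j\|_{U^k}^{2^k}$ is comparable to the $2^k$th power of the largest square function of the family $(f_j)$. By symmetry all $k$ square functions are equal, and~\eqref{eq:Jnorm} shows that their $2^k$th power is the stated integral.
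\end{proof}

\section{Hanner's inequality}\label{sec:hanner}

Hatami~\cite{H09} proved Hanner's inequality for the norms in which each factor is $f$ or $\bar f$. The other norms in his framework have factors $|f|^\sigma$. We treat these for all real $\sigma\ge2$. The proof applies to hypergraphs without change.

\begin{theorem}\label{thm:hanner}
Let $H$ be a weakly norming graph with $m$ edges, let $\sigma\ge2$, and put $p=\sigma m$ and $\|f\|=t_H(|f|^\sigma)^{1/p}$. For all bounded complex-valued $f$ and $g$,
\[
 \|f+g\|^p+\|f-g\|^p\le\big(\|f\|+\|g\|\big)^p+\big|\|f\|-\|g\|\big|^p .
\]
\end{theorem}

\begin{proof}[\bf Proof]
We may assume that $\|f\|,\|g\|>0$. For $a,b\ge0$, let
\[
 \Phi_\pm(a,b)=\tfrac12\Big((a^{1/\sigma}+b^{1/\sigma})^\sigma\pm|a^{1/\sigma}-b^{1/\sigma}|^\sigma\Big).
\]
With $z=(b/a)^{1/\sigma}$, we have $2\,\partial_a\Phi_\pm=(1+z)^{\sigma-1}\pm\operatorname{sgn}(1-z)|1-z|^{\sigma-1}$. This is nonnegative, and it is nondecreasing in $z$ because $\sigma\ge2$. As $\Phi_\pm$ are symmetric and homogeneous of degree one, they are concave and nondecreasing in each variable. (For $\Phi_+$ this is Hanner's observation.) So each lies below a linear function with nonnegative coefficients that agrees with it at $(\|f\|^\sigma,\|g\|^\sigma)$.

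Let $u_\pm=\frac12(|f+g|^\sigma\pm|f-g|^\sigma)$. At any point, $|f\pm g|^2=|f|^2+|g|^2\pm c$ with $|c|\le2|f||g|$, and both $u_+$ and $|u_-|$ are nondecreasing in $|c|$. Hence $|u_\pm|\le\Phi_\pm(|f|^\sigma,|g|^\sigma)$. The linear upper bounds and the triangle inequality for $t_H(|\cdot|)^{1/m}$ now give
\[
 t_H(|u_\pm|)^{1/m}\le P_\pm:=\Phi_\pm(\|f\|^\sigma,\|g\|^\sigma).
\]
The left side of the theorem is $t_H(u_++u_-)+t_H(u_+-u_-)$. On expanding, the terms with an odd number of factors $u_-$ cancel. By H\"older's inequality for weakly norming graphs~\cite{H10}, the rest is at most
\[
 2\sum_{k\text{ even}}\binom mkP_+^{m-k}P_-^k=(P_++P_-)^m+(P_+-P_-)^m,
\]
which is the right side of the theorem.
\end{proof}

\section{Graphs of large girth}\label{sec:girth}

Write $\Ent$ for entropy and $\Inf$ for mutual information. For a random variable $X$ in $[N]$, let $\Def(X\mid Z):=\log N-\Ent(X\mid Z)$. This lies in $[0,\log N]$ and can only increase when we condition on more. We need the standard entropy form of an operator norm bound.

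\begin{lemma}\label{lem:edge}
For $X,Y$ in $[N]$ and any finitely valued $Z$,
\[
 \E\log f(X,Y)-\Inf(X;Y\mid Z)\le\log\|f\|_{(q_1,q_2)}+\frac{\Def(X\mid Z)}{q_1}+\frac{\Def(Y\mid Z)}{q_2}.
\]
\end{lemma}

\begin{proof}[\bf Proof]
By averaging over $Z$, we may assume that it is constant. Let $\nu$ be the density of $(X,Y)$ with respect to the uniform measure, with marginals $a$ and $b$. By Jensen's inequality,
\[
 \E\log\frac{f(X,Y)\,a(X)^{1-1/q_1}\,b(Y)^{1-1/q_2}}{\nu(X,Y)}\le\log\|f\|_{(q_1,q_2)}.
\]
It remains to note that $\E\log a(X)=\Def(X)$, $\E\log b(Y)=\Def(Y)$ and $\E\log\nu(X,Y)=\Def(X)+\Def(Y)+\Inf(X;Y)$.
\end{proof}

We shall delete one vertex at a time and resample the branches around it independently. The error is measured by the information that a sphere carries about its centre, and it telescopes as the radius varies.

\begin{proof}[\bf Proof of Theorem~\ref{thm:girth}]
Put $q_v=2\deg_H(v)$. We may assume that $\|f_{uv}\|_{(q_u,q_v)}=1$ for every edge. For an induced subgraph $G$ of $H$, write $t_G$ for the density of the restricted decoration. It suffices to show that every nonempty $G$ has a vertex $v$ with $t_G\le N^{1/(2R)}t_{G-v}$.

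Assume that $t_G>0$. By the Gibbs variational principle,
\begin{equation}\label{eq:gibbs}
 \log t_G=\max_X\Big(\sum_{uv\in E(G)}\E\log f_{uv}(X_u,X_v)+\Ent(X)-|V(G)|\log N\Big),
\end{equation}
where $X$ runs over random elements of $[N]^{V(G)}$. Fix a maximiser $X$. Let $a_v(r)$ be the value of $\Def(X_v\mid\cdot)$ given the restriction of $X$ to the vertices at distance exactly $r$ from $v$ in $G$. In particular, $a_v(0)=\log N$.

Fix $v$ and $1\le r\le R$. Every vertex $y\ne v$ within distance $r$ of $v$ has a unique shortest path to $v$. If this path passes through the neighbour $u$ of $v$, we say that $y$ is in the \emph{branch} of $u$. Let $Z_u$ be the restriction of $X$ to the vertices of this branch at distance $r$ from $v$, and let $Y_u$ be its restriction to the rest of the branch. Let $O$ be the restriction of $X$ to all vertices at distance at least $r$ from $v$.

Define a random element $X'$ of $[N]^{V(G-v)}$ by keeping $O$ and resampling each $Y_u$ independently from its conditional distribution given $Z_u$. As the girth exceeds $2r$, every edge of $G-v$ with a resampled end lies within one branch. So $X'$ and $X$ have the same distribution on each edge of $G-v$. Moreover,
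\begin{align*}
 \Ent(X')&=\Ent(O)+\sum_u\Ent(Y_u\mid Z_u),\\
 \Ent(X)&\le\Ent(O)+\Ent\big(X_v\mid(Z_u)_u\big)+\sum_u\Ent(Y_u\mid Z_u,X_v).
\end{align*}
Since $(Y_u,Z_u)$ determines $X_u$, it follows that
\[
 \Ent(X)-\Ent(X')-\log N\le-a_v(r)-\sum_u\Inf(X_u;X_v\mid Z_u).
\]
Use $X'$ in~\eqref{eq:gibbs} for $G-v$, and apply Lemma~\ref{lem:edge} to each edge at $v$. This gives
\begin{align*}
 \log t_G-\log t_{G-v}
 &\le-a_v(r)+\sum_{u\sim v}\Big(\frac{\Def(X_v\mid Z_u)}{q_v}+\frac{\Def(X_u\mid Z_u)}{q_u}\Big)\\
 &\le-\frac12a_v(r)+\sum_{u\sim v}\frac{a_u(r-1)}{q_u}.
\end{align*}
The last step holds because the vertices recorded in $Z_u$ are at distance $r$ from $v$ and $r-1$ from $u$. The sum of the right side over $v$ is at most $\frac12\sum_v(a_v(r-1)-a_v(r))$. Summing also over $r=1,\dots,R$ gives at most $\frac12|V(G)|\log N$. Hence some $v$ satisfies $\log t_G-\log t_{G-v}\le(\log N)/(2R)$.
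\end{proof}

\section{Concluding remarks}

\noindent\textbf{The exponent for large girth.}
Let $H$ be $d$-regular and let $f$ be the indicator of a single diagonal entry. Then $t_H(f)=N^{-n}$ and $\|f\|_{(q,q)}^{e(H)}=N^{-nd/q}$. So the exponent $2d$ in Theorem~\ref{thm:girth} cannot be replaced, for all $R$, by any $q<d$. The norm with $q=d$ is the one that describes homomorphism counts from random $d$-regular bipartite graphs~\cite{GSV}. Our proof loses a factor of two because averaging over the deleted vertex charges each edge from both ends.

\begin{question}
Does Theorem~\ref{thm:girth} hold with the exponents $(\deg u,\deg v)$ and an error $N^{o(n)}$, as the girth tends to infinity and the degrees stay bounded?
\end{question}

\medskip

\noindent\textbf{The martingale constants.}
The factor $2p$ in Theorem~\ref{thm:BG} has the right order already for scalar martingales. The factor $p^2$ on the other side comes from (B1). It would be interesting to know whether every norming graph has UMD constant $O(e(H))$, as even cycles do~\cite{Ra}.

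\end{document}
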